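# Complex Growth of Polynomials Bounded on Real Convex Sets

Claude

*Autonomous unpublished manuscript*

### The Sharp Asymptotic Constant

**Abstract.** We show that the dimension-free constant which compares the polytorus and Boolean cube norms of multiaffine polynomials of degree $d$ is $(1-\Theta(1/d))(1+\sqrt2)^d$. This answers a question of Castaño-Marín, Núñez-Alarcón and Santos. The same asymptotics hold for the complexification constant of every real normed space of dimension at least two, and a pointwise version is proved for strictly convex bodies.

## 1. Introduction

Bounds for a polynomial at complex points in terms of its real values have recently attracted renewed attention, chiefly because some of them do not depend on the number of variables. Estimates of this type go back to Visser [13], and were developed in pluripotential theory [2], [4], [9], [10], [12] and in the theory of complexification of normed spaces [1], [11]. They now serve as tools in the Fourier analysis of Boolean functions [6] and in dimension-free discretization [3].

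A basic quantity in this area is the least constant $C(d,2)$ such that
$$\max_{\mathbb T^n}|P|\le C(d,2)\max_{\{-1,1\}^n}|P|$$
for all $n$ and all complex multiaffine polynomials $P$ of degree at most $d$. It is known that $C(d,2)\le(1+\sqrt2)^d$ (see [5], [6]), and Chebyshev polynomials give asymptotically one half of this bound. Castaño-Marín, Núñez-Alarcón and Santos [5] raised the factor $1/2$ to $0.8473\ldots$. They left open whether $C(d,2)/(1+\sqrt2)^d$ has a limit, and what its value is.

In one variable such prefactors have long been studied [7], [14], [15]. For an interval they stay below one, because the frequencies $d$ and $-d$ in $P(\cos t)$ necessarily have the same amplitude.

We show that this loss disappears in two variables. First, we answer the question of [5] and find the exact order of the error:
$$1-\frac{30}{d}\ \le\ \frac{C(d,2)}{(1+\sqrt2)^d}\ \le\ 1-\frac1{25d}. \tag{1}$$
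Second, we prove the same estimate, with $330$ in place of $30$, for the complexification constant of every real normed space of dimension at least two. Third, for strictly convex bodies in $\mathbb R^n$ we determine all points at which the Bernstein–Walsh–Siciak inequality is asymptotically an equality.

Section 2 collects facts on trigonometric polynomials and ellipses. In Section 3 we construct a polynomial which is bounded by one on the square and behaves like $e^{idt}$ along a thin ellipse around the diagonal. We then prove the two main theorems. Section 4 deduces (1) and the asymptotically sharp form of Visser's inequality for complex coefficients.

## 2. Preliminaries

### 2.1 Trigonometric Polynomials

Polynomials have complex coefficients unless stated otherwise, and degree means total degree. We use two classical results (see, e.g., [16]).

**Proposition 1.** *(a) (Fejér–Riesz) A strictly positive trigonometric polynomial of degree at most $m$ equals $|p(e^{i\theta})|^2$, where $p$ is a polynomial of degree at most $m$ without zeros in the closed unit disc.*

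*(b) (M. Riesz) Put $s_k=(2k-1)\pi/(2d)$ and $\mu_k=(4d\sin^2(s_k/2))^{-1}$ for $1\le k\le 2d$. Then $\sum_k\mu_k=d$, and every trigonometric polynomial $f$ of degree at most $d$ satisfies*
$$f'(t)=\sum_{k=1}^{2d}(-1)^{k+1}\mu_kf(t+s_k).$$
*In particular $|f'|\le d\max_{\mathbb R}|f|$.*

We also need the normalized Fejér kernel
$$k_N(\theta)=\Big(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\Big)^2=\sum_{|j|<N}\frac{N-|j|}{N^2}e^{ij\theta}.$$
It is even and nonnegative, has mean $1/N$, and satisfies
$$k_N(0)=1,\qquad \sum_{j=0}^{N-1}k_N(\theta+2\pi j/N)=1. \tag{2}$$

### 2.2 Inscribed Ellipses

Let $K\subset\mathbb R^n$ be a convex body, that is, a compact convex set with nonempty interior. It is strictly convex if its boundary contains no segment.

**Definition 2.** *For $z\in\mathbb C^n$ let*
$$M_d(K,z)=\max\{|P(z)|:\ \deg P\le d,\ |P|\le1\text{ on }K\}.$$
*The **extremal function** of $K$ is $V_K(z)=\lim_d d^{-1}\log M_d(K,z)$.*

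Since $M_d$ is supermultiplicative in $d$, the limit exists and $M_d(K,z)\le e^{dV_K(z)}$. This is the Bernstein–Walsh–Siciak inequality [9], [12].

**Definition 3.** *An **ellipse** is a map $\gamma(t)=c+\xi\cos t+\eta\sin t$, $t\in\mathbb C$, with real vectors $c,\xi,\eta$. It is **inscribed** in $K$ if $\gamma(\mathbb R)\subset K$. It **passes through $z$ at depth** $\tau>0$ if*
$$z=\gamma(-i\tau)=c+\xi\cosh\tau-i\eta\sinh\tau .$$

**Lemma 4.** *Let $\gamma$ pass through $z$ at depth $\tau$. Suppose that $\deg P\le d$, that $|P|\le1$ on $\gamma(\mathbb R)$, and that $P(z)\ge0$. Put $h(t)=1-\operatorname{Re}\big(e^{-idt}P(\gamma(t))\big)$ for real $t$. Then $h\ge0$ and*
$$1-e^{-d\tau}P(z)\ \ge\ \tanh(\tau/2)\,\frac1{2\pi}\int_0^{2\pi}h(t)\,dt .$$

*Proof.* We have $e^{-idt}P(\gamma(t))=q(e^{-it})$ for a polynomial $q$ with $|q|\le1$ on the unit disc. Apply Harnack's inequality to $1-\operatorname{Re}q$ at the point $e^{-\tau}$. ∎

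The description of $V_K$ by ellipses is due to Lundin [10] and Baran [2] for symmetric bodies, and to Burns, Levenberg and Ma'u [4] in general. We prove the version which we need.

**Lemma 5.** *Let $K$ be strictly convex and $z\in\mathbb C^n\setminus K$. There are an inscribed ellipse $\gamma$ passing through $z$ at some depth $\tau>0$, and $m\ge2$ real affine functions $\ell_j$, positive in the interior of $K$, such that*
$$\sum_{j=1}^m\ell_j=1,\qquad \ell_j(\gamma(t))=\lambda_j\big(1-\cos(t-t_j)\big).$$
*Here $\lambda_j>0$, the real numbers $t_j$ are distinct modulo $2\pi$, and*
$$\sum_j\lambda_j=1,\qquad\sum_j\lambda_je^{it_j}=0. \tag{3}$$

*Proof.* The ellipses through $z$ at depth $\tau$ are
$$\gamma_{\tau,\xi}(t)=\operatorname{Re}z-\xi(\cosh\tau-\cos t)-\operatorname{Im}z\,\frac{\sin t}{\sinh\tau}.$$
Fix an interior point $c$ of $K$ and take $\xi=(\operatorname{Re}z-c)/\cosh\tau$. As $\tau\to\infty$ this ellipse shrinks to $c$, so inscribed ones exist.

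For inscribed ellipses the vectors $c,\xi,\eta$ are bounded. Their depths cannot tend to zero, since then $z=\lim\gamma(0)\in K$. By compactness there is an inscribed $\gamma=\gamma_{\tau,\xi}$ of minimal depth $\tau>0$.

Let $H$ be the support function of $K$. Let $Z$ be the compact set of pairs $(t,\nu)$, with $t\in\mathbb R/2\pi\mathbb Z$ and $|\nu|=1$, at which the nonnegative function $H(\nu)-\langle\nu,\gamma(t)\rangle$ vanishes. Suppose that some vector $e$ satisfies $\langle\nu,e\rangle>0$ on $Z$. For small $s>0$,
$$H(\nu)-\langle\nu,\gamma_{\tau,\xi+se}(t)\rangle=H(\nu)-\langle\nu,\gamma(t)\rangle+s\langle\nu,e\rangle(\cosh\tau-\cos t)$$
is then positive for all $(t,\nu)$. The new ellipse lies in the interior of $K$, so $\tau$ can be decreased, which is a contradiction.

By separation there are therefore finitely many $(t_j,\nu_j)\in Z$ and $a_j>0$ with $\sum a_j\nu_j=0$. The functions $a_j(H(\nu_j)-\langle\nu_j,\cdot\rangle)$ are positive in the interior of $K$ and have constant sum. Normalize this sum to be one, and add together the functions which have the same $t_j$. This defines the $\ell_j$. Since $\ell_j(\gamma(t_j))=0$, we have $m\ge2$.

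Each $\ell_j\circ\gamma$ is a nonnegative trigonometric polynomial of degree at most one which vanishes at $t_j$. It thus has the stated form with $\lambda_j\ge0$. By strict convexity $K\cap\{\ell_j=0\}$ is a single point. Hence $\lambda_j=0$ would make $\gamma$ constant and force $z\in K$. Finally, (3) follows by comparing coefficients in $\sum\ell_j\circ\gamma=1$. ∎

### 2.3 Complexified Spaces

Let $E$ be a real normed space. We give $E_{\mathbb C}=E+iE$ the Taylor norm (see [11])
$$\|x+iy\|=\max_t\|x\cos t+y\sin t\|=\sup_{\varphi\in E^*,\ \|\varphi\|\le1}|\varphi(x)+i\varphi(y)| .$$
A continuous polynomial $P:E\to\mathbb C$ has a unique extension to a complex polynomial on $E_{\mathbb C}$, which we also denote by $P$.

**Definition 6.** *The **complexification constant** $\Gamma_d(E)$ is the supremum of $|P(z)|$ over all $z\in E_{\mathbb C}$ with $\|z\|\le1$ and all $P$ of degree at most $d$ with $|P|\le1$ on the unit ball of $E$.*

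For $E=\ell_\infty^n$ the two unit balls are the cube and the polydisc. The next lemma allows us to pass from the square to an arbitrary space.

**Lemma 7.** *Let $D\subset\mathbb R^2$ be an origin-symmetric convex body and $0<\theta_0\le\pi/4$. Some linear image of $D$ lies in the closed unit disc and contains two unit vectors at an angle $\theta\in[\theta_0,2\theta_0]$.*

*Proof.* By approximation and compactness we may assume that $D$ is a polygon. Consider the triples $(T,p,q)$ in which $T$ is linear, $TD$ lies in the unit disc, and $p,q\in TD$ are unit vectors at an angle in $[\theta_0,\pi/2]$. They form a compact set.

This set is not empty. Choose $T$ so that the disc is the ellipse of least area containing $TD$. John's theorem [8] gives unit vectors $p_i\in TD$ and $c_i>0$ with $\sum c_i\,p_i\otimes p_i=I$. Then $\sum c_i=2$ and $\sum c_i\langle p_i,p_1\rangle^2=1$. Hence some $\pm p_i$ makes an angle in $[\pi/4,\pi/2]$ with $p_1$.

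Take a triple with the least angle $\theta$, and suppose that $\theta>2\theta_0$. After a rotation, $p,q=e^{\pm i\theta/2}$. By minimality $TD$ does not meet the open arc between $p$ and $q$. For $\theta'<\theta$ let $S$ be the diagonal map sending $e^{\pm i\theta/2}$ to $e^{\pm i\theta'/2}$. Then
$$|S(x,y)|^2=x^2+y^2+\Big(\sin^2\frac\theta2-\sin^2\frac{\theta'}2\Big)\Big(\frac{x^2}{\cos^2(\theta/2)}-\frac{y^2}{\sin^2(\theta/2)}\Big).$$
Thus $S$ increases lengths only in the double sector $|y|<|x|\tan(\theta/2)$. The finitely many vertices of $TD$ in this sector have length less than one. So $STD$ lies in the unit disc when $\theta'$ is close to $\theta$, which contradicts minimality. ∎

## 3. Extremal Polynomials and the Asymptotic Theorems

The main construction is the following.

**Lemma 8.** *Let $d\ge4$, $N=\lfloor d/4\rfloor+1$ and $\delta=\pi/(2N)$, so that $\delta\le2\pi/d$. There is a polynomial $Q_d$ in two variables, of degree at most $d$, with $|Q_d|\le1$ on $[-1,1]^2$ and the following properties. If $u\in\mathbb C$ and $r=|e^{iu}|>1$, then*
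$$\big|Q_d\big(\cos(u+\delta),\cos(u-\delta)\big)\big|\ \ge\ r^d\Big(1-\frac6d\,\frac{r^2+1}{r^2-1}-r^{1-d/2}\Big). \tag{4}$$
*For all $u,v\in\mathbb C$,*
$$\big|Q_d\big(\cos(u+v),\cos(u-v)\big)\big|\le4e^{d(|\operatorname{Im}u|+|\operatorname{Im}v|)}. \tag{5}$$

*Proof.* Put $B(\theta)=k_N(\theta-2\delta)+k_N(\theta+2\delta)$. This function is even and has mean $2/N$. Since $4\delta=2\pi/N$ and $N\ge2$, (2) gives $0\le B\le1$. By Proposition 1(a) there is a polynomial $p$ of degree at most $N-1$, without zeros in the closed unit disc, such that
$$|p(e^{i\theta})|^2=1-\tfrac12B(\theta).$$
Let $\epsilon\in\{0,1\}$ be the parity of $d$, and define
$$a(u)=e^{idu}p(e^{-2iu})^2,\qquad b(v)=e^{i\epsilon v}k_N(2v-2\delta),$$
$$F(u,v)=a(u)b(v)+a(-u)b(-v)+a(v)b(u)+a(-v)b(-u).$$

The frequencies of $a$ lie in $[0,d]$, those of $b$ have modulus at most $d/2+1\le d$, and all have the parity of $d$. So $F$ is a combination of exponentials $e^{i(\mu u+\nu v)}$ with $|\mu|,|\nu|\le d$ and $\mu\equiv\nu \pmod 2$.

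In the variables $\alpha=u+v$, $\beta=u-v$, such an exponential is $e^{i(j\alpha+l\beta)}$. Here $j=(\mu+\nu)/2$ and $l=(\mu-\nu)/2$ are integers, and
$$|j|+|l|=\max(|\mu|,|\nu|)\le d .$$
Moreover $F(u,v)=F(v,u)=F(-u,-v)$, so $F$ is even in $\alpha$ and in $\beta$ separately. It follows that $F=Q_d(\cos\alpha,\cos\beta)$ with $\deg Q_d\le d$.

For real $u$ we have $|a(\pm u)|=1-\frac12B(2u)$ and $|b(u)|+|b(-u)|=B(2u)$. Therefore, for real $u,v$,
$$
\begin{aligned}
|F(u,v)|&\le\big(1-\tfrac12B(2u)\big)B(2v)+\big(1-\tfrac12B(2v)\big)B(2u)\\
&=1-\big(1-B(2u)\big)\big(1-B(2v)\big)\le1 .
\end{aligned}
$$
This is the bound on the square. By the maximum principle,
$$|a(w)|\le e^{d|\operatorname{Im}w|},\qquad |b(w)|\le e^{(d/2+1)|\operatorname{Im}w|},$$
which gives (5).

Now take $v=\delta$. By (2) we have $|b(\delta)|=1$, $b(-\delta)=0$ and $|a(\pm\delta)|=1/2$. Hence
$$|F(u,\delta)|\ge r^d|p(e^{-2iu})|^2-r^{d/2+1}.$$
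The function $-\log|p|^2$ is harmonic and nonnegative on the disc. On the circle it is at most $B\log2$, so its value at $0$ is at most $2\log2/N\le6/d$. Since $|e^{-2iu}|=r^{-2}$, Harnack's inequality gives
$$-\log|p(e^{-2iu})|^2\le\frac6d\,\frac{r^2+1}{r^2-1}.$$
Together with $e^{-x}\ge1-x$, this proves (4). ∎

**Theorem 9.** *For every real normed space $E$ with $\dim E\ge2$ and every $d\ge1$,*
$$1-\frac{330}{d}\ \le\ \frac{\Gamma_d(E)}{(1+\sqrt2)^d}\ \le\ 1-\frac1{25d}.$$
*For $E=\ell_\infty^n$, $n\ge2$, the number $330$ may be replaced by $30$.*

*Proof.* Write $\rho=1+\sqrt2$.

*Upper bound.* Let $z=x+iy$ with $\|z\|\le1$, and let $P$ have degree at most $d$ with $|P|\le1$ on the unit ball of $E$. Multiplying $P$ by a unimodular constant, we may assume $P(z)\ge0$. Put
$$\gamma(t)=\frac{x}{\sqrt2}\cos t-y\sin t,\qquad f=P\circ\gamma,\qquad g(t)=P(x\cos t-y\sin t).$$
The unit ball contains $sx+s'y$ whenever $s^2+s'^2\le1$, so $|f|,|g|\le1$ on $\mathbb R$. The ellipse $\gamma$ passes through $z$ at depth $\tau=\log\rho$, because $\cosh\tau=\sqrt2$ and $\sinh\tau=1$.

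At $t=\pi/2$ the two curves meet at $-y$, with velocities $-x/\sqrt2$ and $-x$. Consequently
$$|f'(\pi/2)|=|g'(\pi/2)|/\sqrt2\le d/\sqrt2 .$$
Put $\theta_k=\pi/2+s_k$. Since $(-1)^{k+1}=ie^{-ids_k}$, Proposition 1(b) gives
$$e^{-id\pi/2}f'(\pi/2)=i\sum_k\mu_ke^{-id\theta_k}f(\theta_k).$$
With $h$ as in Lemma 4, it follows that $\sum_k\mu_kh(\theta_k)\ge d(1-1/\sqrt2)$. The inequality $\sin(\pi/(4d))\ge1/(\sqrt2\,d)$ shows that $\mu_k\le d/2$. Thus
$$\sum_kh(\theta_k)\ge2-\sqrt2 .$$

The function $h$ is a nonnegative trigonometric polynomial of degree at most $2d$. Its average over the $2d$ equally spaced points $\theta_k$ is therefore at most
$$\hat h(0)+|\hat h(2d)|+|\hat h(-2d)|\le3\hat h(0).$$
Since $\tanh(\tau/2)=\sqrt2-1$, Lemma 4 yields
$$1-\rho^{-d}P(z)\ge\frac{(\sqrt2-1)(2-\sqrt2)}{6d}>\frac1{25d}.$$

*Lower bounds.* For $0<s\le1$ define $\tau$ by $\sinh\tau=s$, and put $u=\pi/2-i\tau$. Then
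$$z_\pm:=\cos(u\pm\delta)=\mp\sin\delta\cosh\tau+i\cos\delta\sinh\tau,$$
and $r=s+\sqrt{1+s^2}\ge s\rho$. If $d>30$ and $s\ge0.97$, then $r^2\ge5$ and $r^{1-d/2}\le1/d$. In this case (4) gives
$$|Q_d(z_+,z_-)|\ge\rho^d\Big(1-d(1-s)-\frac{10}d\Big). \tag{6}$$

For $\ell_\infty^n$ we may assume $d>30$. Take $s=\cos\delta\ge0.97$. Then
$$|z_\pm|^2=\sin^2\delta+\sinh^2\tau=1,\qquad d(1-s)\le2\pi^2/d<20/d .$$
So (6) proves the claim.

For general $E$ we may assume $d>330$, and we take $s=\cos4\delta\ge0.97$. Let $E_0\subset E$ be a plane and let $D$ be the unit ball of $E_0^*$. Lemma 7, with $\theta_0=4\delta$ and followed by a rotation, gives a real-linear map $T:E_0^*\to\mathbb C$ with the following property. The set $TD$ lies in the closed unit disc and contains the triangle with vertices
$$0,\qquad\pm\sin(\theta/2)+i\cos(\theta/2),$$
for some $\theta\in[4\delta,8\delta]$.

The points $z_\pm$ lie in this triangle. Indeed,
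$$0<\operatorname{Im}z_\pm\le\cos4\delta\le\cos(\theta/2),\qquad
\frac{|\operatorname{Re}z_\pm|}{\operatorname{Im}z_\pm}=\tan\delta\coth\tau\le2\tan\delta\le\tan(\theta/2).$$
Choose $\varphi_\pm\in D$ with $T\varphi_\pm=z_\pm$, and extend them to $E$ with norm at most one.

We can write $T\varphi=\varphi(x)+i\varphi(y)$ with $x,y\in E_0$, and then $\|x+iy\|\le1$. The polynomial $Q_d(\varphi_+,\varphi_-)$ is bounded by one on the unit ball of $E$, and its value at $x+iy$ is $Q_d(z_+,z_-)$. Since $d(1-s)\le32\pi^2/d<320/d$, (6) completes the proof. ∎

*Remark.* We have not optimized the numerical constants, and we do not determine whether $d\,(1-\Gamma_d(E)/\rho^d)$ converges.

We turn to the growth at a fixed point.

**Definition 10.** *A chord $[c-\xi,c+\xi]$ of a convex body $K$ is an **affine diameter** if some real affine function $\varphi$ satisfies $|\varphi|\le1$ on $K$ and $\varphi(c\pm\xi)=\pm1$. A point $z\in\mathbb C^n$ is **diametral** if $z\in c+\mathbb C\xi$ for some affine diameter.*

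An affine diameter is a longest chord in its direction, and a strictly convex body has only one such chord. Hence for fixed $\operatorname{Im}z\neq0$, the real parts of the diametral points lie on one line. For $n\ge2$ the diametral points of a strictly convex body therefore form a null set in $\mathbb C^n$.

**Theorem 11.** *Let $K\subset\mathbb R^n$ be a strictly convex body and $z\in\mathbb C^n\setminus K$. Then*
$$\lim_{d\to\infty}e^{-dV_K(z)}M_d(K,z)=1$$
*if and only if $z$ is not diametral.*

*Proof.* Suppose first that $z=c+\zeta\xi$ is diametral. Restriction to the chord and composition with $\varphi$ show that $M_d(K,z)=M_d([-1,1],\zeta)$. Write $\zeta=\cos(\theta-i\tau)$ with $\theta$ real and $\tau>0$. The Chebyshev polynomial gives $M_d\ge\sinh d\tau$.

If $\deg P\le d$ and $|P|\le1$ on $[-1,1]$, the coefficients of $e^{\pm idt}$ in $P(\cos(t+\theta))$ have equal modulus. By Parseval's identity this modulus is at most $1/\sqrt2$. Lemma 4 now gives
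$$e^{-d\tau}M_d\le1-(1-1/\sqrt2)\tanh(\tau/2).$$
Thus $V_K(z)=\tau$, and the ratio stays away from one.

Now suppose that $z$ is not diametral, and take $\gamma,\tau,\ell_j$ from Lemma 5. By Lemma 4, $M_d(K,z)\le e^{d\tau}$. It suffices to prove
$$\liminf_{d\to\infty}e^{-d\tau}M_d(K,z)\ge1, \tag{7}$$
since this also gives $V_K(z)=\tau$.

*The case $m=2$.* By (3), $\lambda_1=\lambda_2=1/2$ and $t_2\equiv t_1+\pi$. The function $\varphi=\ell_2-\ell_1$ satisfies $|\varphi|\le1$ on $K$ and $\varphi(\gamma(t))=\cos(t-t_1)$. Write
$$\gamma(t)=c+\xi'\cos(t-t_1)+\eta'\sin(t-t_1).$$
Then $[c-\xi',c+\xi']$ is an affine diameter, and so $\eta'\neq0$. The linear part of $\varphi$ equals $1$ at $\xi'$ and $0$ at $\eta'$, so these two vectors are independent. We can therefore choose a real affine function $\psi$ with $\psi(\gamma(t))=\sin(t-t_1)$.

With $\delta$ as in Lemma 8, put
$$\varphi_\pm=\varphi\cos\delta\mp\psi\sin\delta,\qquad \kappa_d=\max\big(1,\ \max_K|\varphi_+|,\ \max_K|\varphi_-|\big).$$
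By strict convexity, $|\varphi|=1$ on $K$ only at $c\pm\xi'$, where $\psi=0$. For each $\varepsilon>0$, the function $|\varphi|$ is thus bounded away from one on $K\cap\{|\psi|\ge\varepsilon\}$. This gives $\kappa_d\le1+\varepsilon\delta$ for large $d$. In other words, $\kappa_d=1+o(1/d)$.

The polynomial $P_d=Q_d(\varphi_+/\kappa_d,\varphi_-/\kappa_d)$ is bounded by one on $K$. Put $w=-i\tau-t_1$ and $Z_d=(\cos(w+\delta),\cos(w-\delta))$. Then $P_d(z)=Q_d(Z_d/\kappa_d)$, while (4) gives $|Q_d(Z_d)|\ge(1-O(1/d))e^{d\tau}$.

Since $\sin w\ne0$, each point within distance $1/d$ of $Z_d$ has the form $(\cos(u+v),\cos(u-v))$ with $u=w+O(1/d)$ and $v=O(1/d)$. By (5), $Q_d=O(e^{d\tau})$ on this ball. Cauchy's inequality bounds its gradient by $O(de^{d\tau})$ on the ball of half the radius. Hence
$$Q_d(Z_d/\kappa_d)-Q_d(Z_d)=o(e^{d\tau}),$$
and (7) follows.

*The case $m\ge3$.* We lift the simplex to a sphere by square roots, a device familiar from Baran's work on the extremal function of the simplex. Put
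$$c_j=i\sqrt{2\lambda_j}\,e^{it_j/2},\qquad L(X)=\sum_jc_jX_j,\qquad L^*(X)=\sum_j\bar c_jX_j .$$
By (3), $\sum c_j^2=0$ and $\sum|c_j|^2=2$. So the real and imaginary parts of $(c_j)$ are an orthonormal basis of a plane $\Pi\subset\mathbb R^m$. For real $X$ we have $|L(X)|\le|X|$, with equality exactly on $\Pi$.

Let $X_j(t)=\sqrt{2\lambda_j}\sin\frac{t-t_j}2$, so that $X_j(t)^2=\ell_j(\gamma(t))$. For $\sigma\in\{-1,1\}^m$, acting coordinatewise,
$$L(\sigma X(t))=\alpha_\sigma e^{it/2}-\beta_\sigma e^{-it/2},\qquad\alpha_\sigma=\sum_j\sigma_j\lambda_j,\quad\beta_\sigma=\sum_j\sigma_j\lambda_je^{it_j}. \tag{8}$$
In particular $L(X(t))=e^{it/2}$ and $L^*(X(t))=e^{-it/2}$. For real $t$, the curve $X(t)$ runs through the unit circle of $\Pi$.

We claim that
$$t\in\mathbb R,\quad \sigma\ne\pm\mathbf 1,\quad\sigma X(t)\in\Pi\quad\Longrightarrow\quad t\equiv t_j\pmod{2\pi}\ \text{ for some }j. \tag{9}$$
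Indeed, write $\sigma X(t)=X(t')$. Squaring the coordinates gives $\cos(t-t_j)=\cos(t'-t_j)$ for all $j$. Since $m\ge3$, the numbers $e^{it_j}$ span $\mathbb C$ over $\mathbb R$, and so $t'\equiv t \pmod{2\pi}$. Thus $\sigma X(t)=\pm X(t)$, which forces some $X_j(t)$ to vanish. This proves (9).

Fix $\varepsilon>0$. There is a polynomial $A$ such that
$$|A|\le1\text{ on the unit disc},\qquad A(e^{-it_j})=0\text{ for all }j,\qquad|A(e^{-\tau})|\ge1-\varepsilon .$$
To obtain it, start from
$$\prod_j\frac{1+s}2\,\frac{1-\zeta e^{it_j}}{1-s\zeta e^{it_j}},\qquad 0<s<1 .$$
This function is bounded by one on the closed disc, and it tends to one at each interior point as $s\to1$. Replace the reciprocal of each denominator by a long Taylor polynomial and normalize.

For $2d\ge\deg A$, the function $G_d=L^{2d}A(L^*/L)$ is a homogeneous polynomial of degree $2d$. Its symmetrization is even in each variable, so
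$$\frac12\sum_\sigma G_d(\sigma X)=R_d(X_1^2,\dots,X_m^2)$$
with $\deg R_d\le d$. Let $P_d=R_d(\ell_1,\dots,\ell_m)$. For $x\in K$ the vector $(\sqrt{\ell_j(x)})_j$ has length one. Therefore $\max_K|P_d|$ is at most the maximum, over the unit sphere of $\mathbb R^m$, of
$$S_d(X)=\frac12\sum_\sigma|G_d(\sigma X)| .$$

These continuous functions decrease with $d$. The term indexed by $\sigma$ tends to zero unless $\sigma X=X(t)$ for some real $t$, and in that case it equals $\frac12|A(e^{-it})|$. If this happens for two sign vectors that are neither equal nor opposite, all such terms vanish by (9). Otherwise at most two terms survive. Hence $\lim S_d\le1$ pointwise. Dini's theorem, applied to $\max(S_d,1)$, gives
$$\limsup_{d\to\infty}\,\max_K|P_d|\le1 .$$

It remains to evaluate $P_d(z)=\frac12\sum_\sigma G_d(\sigma X(-i\tau))$. The terms $\sigma=\pm\mathbf 1$ together give $e^{d\tau}A(e^{-\tau})$. For every other $\sigma$ we have $|\alpha_\sigma|<1$, and maximizing the modulus of (8) over real $t$ gives $|\alpha_\sigma|+|\beta_\sigma|\le1$. It follows that
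$$|L(\sigma X(-i\tau))|\le|\alpha_\sigma|e^{\tau/2}+(1-|\alpha_\sigma|)e^{-\tau/2}<e^{\tau/2}.$$
As $G_{d+1}=L^2G_d$, these terms are $o(e^{d\tau})$. So the left side of (7) is at least $1-\varepsilon$, and $\varepsilon$ was arbitrary. ∎

## 4. Corollaries

We first return to the Boolean cube. The passage from the solid cube to its vertices is Theorem A of [5]. We repeat the short argument for completeness.

**Corollary 12.** *The estimate (1) holds for every $d\ge1$. In particular,*
$$\lim_{d\to\infty}\frac{C(d,2)}{(1+\sqrt2)^d}=1 .$$

*Proof.* The modulus of a multiaffine polynomial is convex in each real variable, so its maximum on $[-1,1]^n$ is attained at a vertex. The upper bound in (1) thus follows from Theorem 9.

For the lower bound let $d>30$. Write $Q_d(x,y)=\sum q_{jl}x^jy^l$, and let $z_\pm\in\mathbb T$ be the points used for $\ell_\infty^n$ in the proof of Theorem 9. For $M\ge d$ and $x,y\in\mathbb C^M$ put
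$$U_j(x)=\binom Mj^{-1}\sum_{|S|=j}\prod_{i\in S}x_i,\qquad P(x,y)=\sum q_{jl}U_j(x)U_l(y).$$
The polynomial $P$ is multiaffine and has degree at most $d$.

Comparing sampling with and without replacement, we find
$$\Big|U_j(x)-\Big(\frac1M\sum_ix_i\Big)^j\Big|\le\frac{j(j-1)}M,\qquad x\in\{-1,1\}^M .$$
Hence $|P|\le1+O_d(1/M)$ on $\{-1,1\}^{2M}$. At $x=(z_+,\dots,z_+)$, $y=(z_-,\dots,z_-)$, the value of $P$ is exactly $Q_d(z_+,z_-)$. Let $M\to\infty$ and apply (6). ∎

Our second application concerns leading terms. Let $P$ have degree at most $d$, let $|P|\le1$ on $[-1,1]^n$, and let $P^{[d]}$ be its homogeneous part of degree $d$. For real coefficients, Visser's inequality [13] states that $|P^{[d]}|\le2^{d-1}$ on $\mathbb T^n$. With complex coefficients the best constant is asymptotically twice as large.

**Corollary 13.** *For $n\ge2$ and $d\ge4$, the supremum of $\max_{\mathbb T^n}|P^{[d]}|$ over all such complex polynomials lies between $(1-6/d)\,2^d$ and $2^d$.*

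*Proof.* The coefficient of $e^{idt}$ in $P(\cos(t+\theta_1),\dots,\cos(t+\theta_n))$ is $2^{-d}P^{[d]}(e^{i\theta_1},\dots,e^{i\theta_n})$. Its modulus is at most one, which gives the upper bound. Dividing (4) by $r^d$ and letting $r\to\infty$, we obtain
$$2^{-d}\big|Q_d^{[d]}(e^{i\delta},e^{-i\delta})\big|\ge1-6/d .$$
This is the lower bound. ∎

## References

[1] Aron, R., Beauzamy, B. and Enflo, P. (1993), *Polynomials in many variables: real vs complex norms.* J. Approx. Theory 74, 181–198.

[2] Baran, M. (1992), *Plurisubharmonic extremal functions and complex foliations for the complement of convex sets in $\mathbb R^n$.* Michigan Math. J. 39, 395–404.

[3] Becker, L., Klein, O., Slote, J., Volberg, A. and Zhang, H. (2025), *Dimension-free discretizations of the uniform norm by small product sets.* Invent. Math. 239, 469–503.

[4] Burns, D., Levenberg, N. and Ma'u, S. (2005), *Pluripotential theory for convex bodies in $\mathbb R^N$.* Math. Z. 250, 91–111.

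[5] Castaño-Marín, L.M., Núñez-Alarcón, D. and Santos, J. (2026), *Binary dimension-free discretization and polynomial complexification on real cubes.* Preprint, arXiv:2609.30587.

[6] Defant, A., Mastyło, M. and Pérez, A. (2019), *On the Fourier spectrum of functions on Boolean cubes.* Math. Ann. 374, 653–680.

[7] Freund, R. and Ruscheweyh, S. (1986), *On a class of Chebyshev approximation problems which arise in connection with a conjugate gradient type algorithm.* Numer. Math. 48, 525–542.

[8] John, F. (1948), *Extremum problems with inequalities as subsidiary conditions.* In: Studies and Essays Presented to R. Courant, Interscience, New York, 187–204.

[9] Klimek, M. (1991), *Pluripotential Theory.* Oxford University Press, Oxford.

[10] Lundin, M. (1985), *The extremal PSH for the complement of convex, symmetric subsets of $\mathbb R^N$.* Michigan Math. J. 32, 197–201.

[11] Muñoz, G.A., Sarantopoulos, Y. and Tonge, A. (1999), *Complexifications of real Banach spaces, polynomials and multilinear maps.* Studia Math. 134, 1–33.

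[12] Siciak, J. (1981), *Extremal plurisubharmonic functions in $\mathbb C^n$.* Ann. Polon. Math. 39, 175–211.

[13] Visser, C. (1946), *A generalization of Tchebychef's inequality to polynomials in more than one variable.* Indag. Math. 8, 310–311.

[14] Widom, H. (1969), *Extremal polynomials associated with a system of curves in the complex plane.* Adv. Math. 3, 127–232.

[15] Yuditskii, P. (1999), *A complex extremal problem of Chebyshev type.* J. Anal. Math. 77, 207–235.

[16] Zygmund, A. (1959), *Trigonometric Series*, 2nd ed. Cambridge University Press, Cambridge.
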